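\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defi}[theorem]{Definition}

\let\eps=\varepsilon
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Hamilton cycles in Hamiltonian regular graphs]{On the number of Hamilton cycles in Hamiltonian regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $d$-regular graph or digraph on $n$ vertices with $d\geq n^{2/3+\eps}$ has either no Hamilton cycle or $(d/e)^n(1+o(1))^n$ of them. No expansion or connectivity is assumed. In this range of degrees, this determines the minimum number of Hamilton cycles in a Hamiltonian regular graph up to a factor $(1+o(1))^n$, and shows that the value conjectured by Haythorpe is correct to this accuracy. The estimate remains valid if up to $dn^{-\eps}$ edges of the cycle are prescribed.
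\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of Hamilton cycles in a regular graph that is known to have one. We show that if the degree is large enough, then a single Hamilton cycle forces as many as there are in a random graph of the same density, up to a factor $(1+o(1))^n$.

Even a second Hamilton cycle is not easy to find. Sheehan~\cite{Sheehan} conjectured that every Hamiltonian $4$-regular graph has one. The corresponding statement for $d$-regular graphs was proved by Thomason~\cite{Thomason} for odd $d$, by Thomassen~\cite{Thomassen} for $d\geq 300$, and by Haxell, Seamone and Verstraete~\cite{HSV} for $d\geq 23$. Bradshaw, Halasz and Stacho~\cite{BHS} developed Thomassen's method into lower bounds that grow with $d$ but do not depend on the number of vertices. These results rest on a parity argument that does not apply to digraphs.

Haythorpe~\cite{Haythorpe} asked for the minimum number of Hamilton cycles in a Hamiltonian $d$-regular graph on $n$ vertices. He conjectured that for $d\geq5$ and $n\geq d+3$ it is at least
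\[(d-1)^2\,((d-2)!)^{n/(d+1)}.\]
In this exact form the conjecture fails for every $d\geq 5$, as shown by Goedgebeur, Jooken, Lo, Seamone and Zamfirescu~\cite{GJLSZ}. Jooken~\cite{Jooken} showed that for some small $d$ even the exponential growth rate is wrong. For $d\to\infty$ the conjectured value is $(d/e)^n(1+o(1))^n$. By Br\'egman's theorem~\cite{Bregman}, this is also an \emph{upper} bound for every $d$-regular graph. The asymptotic form of the problem thus asks whether all Hamiltonian $d$-regular graphs have essentially the largest possible number of Hamilton cycles. To our knowledge this was open even for $d=\lfloor n/10\rfloor$.

Our main result gives a positive answer for all degrees above $n^{2/3+\eps}$, also for digraphs.

\begin{theorem}\label{main}
Fix $\eps>0$. Let $G$ be a Hamiltonian $d$-regular graph or digraph on $n$ vertices with $d\geq n^{2/3+\eps}$. Then the number of Hamilton cycles in $G$ is $(d/e)^n(1+o(1))^n$.
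\end{theorem}

The theorem turns every Hamiltonicity result for regular graphs of such degrees into a counting result. For example, it applies to $2$-connected regular graphs with $d\geq n/3$, which are Hamiltonian by a theorem of Jackson~\cite{Jackson}, and to the connected Cayley graphs of degree at least $n^{1-c}$ treated in~\cite{BDMP}. A polynomial lower bound on $d$ is necessary: the exponent $2/3$ cannot be replaced by a number smaller than $1/2$ (see Section~\ref{concl}). We do not determine the best exponent.

We derive Theorem~\ref{main} from the following statement, which allows prescribed arcs and also describes a typical Hamilton cycle.

\begin{theorem}\label{strong}
Fix $\eps>0$, let $c=\eps/1000$, and let $n$ be sufficiently large. Let $G$ be a $d$-regular digraph on $n$ vertices with $d\geq n^{2/3+\eps}$. Let $F$ be a set of at most $dn^{-\eps}$ arcs, and suppose that the family $\cH$ of Hamilton cycles containing $F$ is not empty. Then
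\[|\cH|\geq (d/e)^n\exp\left(-n^{1-c}\right).\]
Moreover, consider the successor of a vertex $v$ in a uniformly random member of $\cH$. Its total variation distance from a uniformly random outneighbor of $v$ is at most $n^{-c}$ on average over $v$.
\end{theorem}

Estimates of this accuracy were previously known under hypotheses that themselves imply Hamiltonicity. Cuckler and Kahn~\cite{CK} treated graphs of minimum degree at least $n/2$, and Cuckler~\cite{Cuckler} treated regular tournaments. Ferber, Krivelevich and Sudakov~\cite{FKS} dealt with nearly regular oriented graphs of degree above $3n/8$, and Krivelevich~\cite{Kri} with pseudorandom graphs. The structure of general dense regular graphs was described by K\"uhn, Lo, Osthus and Staden~\cite{KLOS}. For recent work on the Hamiltonicity of weak regular expanders, see~\cite{BJ} and~\cite{Muy}.

Our starting point is the method used by Glebov and Krivelevich~\cite{GK} to show that a random graph has about the expected number of Hamilton cycles as soon as it has one. Building on~\cite{FK} and~\cite{Kri}, they use the permanent to produce many spanning subgraphs with few components, turn each of them into a nearby Hamilton cycle, and double count. A general regular graph may have very small cuts, so that this cannot be done in the graph as a whole. We do it inside expanders that lie in a random sample of the given Hamilton cycle, and use the rest of the cycle to hold these expanders together. An entropy argument then passes from the sample to the whole graph.

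\subsection{Definitions and notation}

Digraphs have no loops or parallel arcs, but may have cycles of length two. A digraph is $d$-\emph{regular} if all its in- and outdegrees equal $d$, and \emph{balanced} if every vertex has equal in- and outdegree. Its \emph{components} are those of the underlying graph. A \emph{cycle factor} is a spanning $1$-regular subdigraph. We identify it with the permutation $M$ sending each vertex $v$ to its successor $M(v)$.

A \emph{line} of a matrix $X$ is a row or a column. We write $X[U,V]$ for a submatrix, $X[U]=X[U,U]$, $\|X\|$ for the operator norm, and $\sigma_2(X)$ for the second largest singular value. Passing to a submatrix does not increase $\sigma_2$, and $\sigma_2(X+Y)\leq\sigma_2(X)+\|Y\|$. A nonnegative matrix with row sums at most $a$ and column sums at most $b$ has norm at most $\sqrt{ab}$. Entropy is denoted by $H$ and taken to base $e$.

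Throughout, $\eps$ is fixed, $n$ is large, $d\geq n^{2/3+\eps}$, and implicit constants may depend on $\eps$. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $n^{-\omega(1)}$. Let $r$ be the largest odd integer not exceeding $n^{\eps/50}$, and put
\[\gamma=r^{-1/2},\quad \varphi=2r^{-1/4},\quad \eta=2\varphi\log_2n,\quad \rho=r^{-4},\quad \tau=r^{-6},\quad \delta=n^{-1/3}.\]
Then $\ln n=r^{o(1)}$ and
\begin{equation}\label{thick}
\delta^2d\geq r^{50}.
\end{equation}

Besides Chernoff's and Pinsker's inequalities and the max-flow min-cut theorem, we use the following results.
\begin{itemize}
\item \emph{Egorychev~\cite{Ego} and Falikman~\cite{Fal}.} A doubly stochastic matrix of order $m$ has permanent at least $m!/m^m\geq e^{-m}$.
\item \emph{Huang, Ma, Shapira, Sudakov and Yuster~\cite{HMSSY}.} A balanced digraph with $n$ vertices and $m>0$ arcs has a directed cycle of length at most $6n^2/m$.
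\item \emph{Cheeger's inequalities} (see~\cite{Chung}). View a nonnegative matrix with positive line sums, and with at least two rows and two columns, as a weighted bipartite graph. Let $\Phi$ be the minimum, over all cuts, of the weight of the cut divided by the smaller of the weighted degree sums of its two sides. Let $\sigma$ be the second singular value after each entry is divided by the square roots of its two line sums. Then $(1-\sigma)/2\leq\Phi\leq\sqrt{2(1-\sigma)}$.
\item \emph{The matrix Chernoff bound} (see~\cite{Tropp}). Let $Y$ be a sum of independent positive semidefinite matrices of order $m$, each of norm at most $b$, and let $\|\E Y\|\leq\nu$. Then $\Pr(\|Y\|\geq(1+x)\nu)\leq m\exp(-x^2\nu/(3b))$ for $0\leq x\leq1$.
\end{itemize}

\subsection{Outline of the proofs}

The lower bound is obtained in Section~\ref{proofs} as follows.
\begin{itemize}
\item Lemmas~\ref{balance}, \ref{sample} and~\ref{connect} are tools for matrices with a spectral gap. They correct line sums, pass to random submatrices, and provide disjoint paths.
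\item Lemma~\ref{vdw} counts Hamilton cycles in such a matrix, using permanents and double counting.
\item Given a Hamilton cycle $M$ of $G$, we form a digraph that records the possible exchanges of successors. Lemma~\ref{clean} splits it into weakly expanding components.
\item Lemma~\ref{pieces} divides almost all of a component into much better bipartite expanders, called pieces. Lemma~\ref{cuts} shows that the pieces are well connected to each other.
\item Lemma~\ref{component} is the main technical step. We cut the cycle at random places and distribute the ends among the pieces. Lemma~\ref{vdw} then reassembles a Hamilton cycle in nearly the largest possible number of ways.
\item Lemma~\ref{resample} deduces that a random Hamilton cycle has nearly maximal entropy on a random $\rho$-fraction of the vertices, given the rest of the cycle.
\item Finally, we reveal a random Hamilton cycle in random order. Successors are nearly uniform near the end of this process, and we show that they must then be nearly uniform at all earlier times.
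\end{itemize}

\section{The proofs}\label{proofs}

By Br\'egman's theorem~\cite{Bregman}, a $d$-regular digraph has at most $(d!)^{n/d}=(d/e)^n(1+o(1))^n$ cycle factors. Replacing every edge of a graph by two opposite arcs doubles the number of Hamilton cycles. Hence Theorem~\ref{main} follows from Theorem~\ref{strong} with $F=\emptyset$, and it remains to prove the latter.

We start with the lemmas on matrices.

\begin{lemma}\label{balance}
Let $X$ be a nonnegative square matrix with $\sigma_2(X)\leq1-\gamma/2$ and all line sums in $[1-\theta,1+\theta]$, where $\theta\leq\gamma/10$. Then $X$ can be made doubly stochastic by multiplying each entry by a factor $1+O(\theta/\gamma)$. This changes $\sigma_2$ by $O(\theta/\gamma)$.
\end{lemma}

\begin{proof}
The normalized matrix has second singular value at most $(1-\gamma/2)/(1-\theta)\leq1-\gamma/3$. By Cheeger's inequality, every cut $(Y,Y')$ of the bipartite graph has weight at least $\gamma\min\{|Y|,|Y'|\}/7$. Give a row with sum $x$ the supply $1-x$, and a column with sum $x$ the supply $x-1$. The supplies add up to zero, so the supply of $Y$ has absolute value at most $\theta\min\{|Y|,|Y'|\}$. Therefore the supplies can be routed when each edge $uv$ has capacity $7\theta X(u,v)/\gamma$ in both directions. Add to $X(u,v)$ the net flow from row $u$ to column $v$.
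\end{proof}

We refer to this operation as \emph{balancing}. The next lemma allows the choice of a row to be correlated with the choice of a column.

\begin{lemma}\label{sample}
Let $|U|,|V|\leq n$, and let $a:U\to(0,1]$, $b:V\to(0,1]$ and $\kappa:U\times V\to[0,r^{-16}]$ satisfy
\[\sum_v\kappa(u,v)b(v)=1\ \text{ for all }u,\qquad \sum_ua(u)\kappa(u,v)=1\ \text{ for all }v.\]
Suppose that the matrix $K=\big(\sqrt{a(u)b(v)}\,\kappa(u,v)\big)$ has $\sigma_2(K)\leq\sigma$, where $1/2\leq\sigma\leq1$. Consider countably many independent trials, each producing at most one row and at most one column. Suppose that row $u$ is produced $a(u)$ times in expectation and column $v$ is produced $b(v)$ times in expectation. Let $U'$ and $V'$ be the multisets produced. Then w.v.h.p.
\begin{itemize}
\item all the sums $\sum_{v\in V'}\kappa(u,v)$ for $u\in U$ and $\sum_{u\in U'}\kappa(u,v)$ for $v\in V$ are $1\pm r^{-4}$, and
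\item $\sigma_2(\kappa[U',V'])\leq\sigma+O(r^{-4})$.
\end{itemize}
\end{lemma}

\begin{proof}
The first statement is Chernoff's inequality. For the second, put $t=r^4$ and $z=1/\sum_u a(u)=1/\sum_v b(v)$. Then $\kappa\leq t^{-4}$ and $z\leq t^{-4}$. The largest singular value of $K$ is $1$, with singular vectors $\sqrt a$ and $\sqrt b$. So the matrix $K_0=\big(\sqrt{a(u)b(v)}\,(\kappa(u,v)-z)\big)$ has norm at most $\sigma$.

Put each trial independently into one of $t$ classes at random, and let $U_i,V_i$ be the output of class $i$. W.v.h.p. $|U_i|,|V_i|\leq2/(zt)$, and every line of $\kappa$ has sum at most $2/t$ on $U_i$, respectively $V_i$. In particular the diagonal blocks $(\kappa-z)[U_i,V_i]$ have norm at most $4/t$.

Fix $i\neq j$. The vectors $x_u=\big(\sqrt{b(v)}(\kappa(u,v)-z)\big)_{v\in V}$ satisfy $\|x_u\|^2\leq t^{-4}$ and $\sum_ua(u)x_ux_u^T=K_0^TK_0$. By the matrix Chernoff bound, w.v.h.p.
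\[\Big\|\sum_{u\in U_i}x_ux_u^T\Big\|\leq(1+1/t)\sigma^2/t.\]
Condition on the trials of class $i$ and on their outcomes. The vectors $y_v=(\kappa(u,v)-z)_{u\in U_i}$ satisfy $\|y_v\|^2\leq4t^{-5}$, and $\sum_vb(v)y_vy_v^T$ has the norm just estimated. Each remaining trial is in class $j$ with probability $1/(t-1)$. A second application of the bound gives, w.v.h.p.,
\[\|(\kappa-z)[U_i,V_j]\|^2=\Big\|\sum_{v\in V_j}y_vy_v^T\Big\|\leq\frac{(1+1/t)^2\sigma^2}{t(t-1)}.\]
The norm of a block matrix is at most the norm of the matrix formed by the norms of its blocks. Hence $\|(\kappa-z)[U',V']\|\leq\sigma+O(1/t)$. The lemma follows, since a constant matrix has rank one.
\end{proof}

A matrix $X$ with rows and columns indexed by a set $W$ defines a weighted digraph on $W$, whose arcs are the positive entries off the diagonal. Call $Z\subseteq W$ $\xi$-\emph{sparse} if every line of $X$ has sum at most $\xi$ on $Z$. If $X$ is doubly stochastic, this implies $|Z|\leq\xi|W|$. A \emph{pattern} of length $\ell$ specifies, for each of $\ell$ consecutive arcs, whether it points forwards or backwards.

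\begin{lemma}\label{connect}
Let $X$ be doubly stochastic of order $m\leq n$, with entries at most $r^{-20}$ and $\sigma_2(X)\leq1-\gamma/2$. Let $Z$ be $\xi$-sparse, where $r^{-7}\leq\xi\leq r^{-3}$, and fix a pattern of length $\ell\in[r,3r]$. Let $(x_i,y_i)$ be pairs of not necessarily distinct vertices of $Z$, each vertex occurring at most twice in total. Then there are walks with this pattern from $x_i$ to $y_i$ whose internal vertices are all distinct, lie outside $Z$, and together with $Z$ form a $60r\xi$-sparse set.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_\ell\in\{X,X^T\}$ be the transition matrices given by the pattern. A product of at least $r/3$ of them has all entries $(1+o(1))/m$, because $(1-\gamma/2)^{r/3}=n^{-\omega(1)}$. Consider the random walk $v_0\dots v_\ell$ from $x_i$, conditioned to end at $y_i$. The law of its first $2\ell/3$ steps is at most twice the law of the free walk from $x_i$. The same holds for its last $2\ell/3$ steps and the free reversed walk from $y_i$. If $j'-j\geq\ell/3$, the law of $(v_j,v_{j'})$ is at most twice the product of the two free laws. Consequently, two given internal vertices coincide with probability at most $2r^{-20}$, and a given internal vertex lies in a given $\xi'$-sparse set with probability at most $2\xi'$.

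Choose the walks one at a time from this distribution, conditioning each on having distinct internal vertices outside $Z$ and outside the earlier walks. Stop if these forbidden vertices cease to be $60r\xi$-sparse. Until then, the event on which we condition has probability $1-O(r^2\xi)\geq1/2$.

Let $g$ be a line of $X$, viewed as a vector with sum $1$. For every $j\geq 1$,
\[\sum_i(X_1\cdots X_jg)(x_i)=\sum_v\Big(\sum_iX_1(x_i,v)\Big)(X_2\cdots X_jg)(v)\leq2\xi,\]
and likewise from the other end. So the conditional expectations of the $g$-weights of the interiors of the walks add up to at most $4\cdot3r\cdot2\xi=24r\xi$. Each walk contributes at most $3r^{-19}$. By Chernoff's inequality for adapted sums, the total is w.v.h.p. at most $50r\xi$ for every $g$. Hence w.v.h.p. we never stop.
\end{proof}

The next lemma is a version of the Egorychev--Falikman theorem for Hamilton cycles, proved by the scheme of~\cite{GK}. We keep the number of components small by splitting the vertices into layers, as in~\cite{FKL}. In place of rotations we use absorption~\cite{RRS}, with absorbers of the type used in~\cite{KO} and~\cite{FNNPS}.

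\begin{lemma}\label{vdw}
Let $X$ be a doubly stochastic matrix on a set $W$ of size $m\leq n$. Suppose that $\sigma_2(X)\leq1-\gamma$ and that all nonzero entries lie in $[n^{-2},r^{-30}]$. Then
\[\sum_{\pi}\prod_{v\in W}X(v,\pi(v))\geq e^{-(1+\gamma)m},\]
where $\pi$ runs over the permutations of $W$ consisting of a single cycle.
\end{lemma}

\begin{proof}
Note that $m\geq r^{30}$. Let $R$ contain each vertex independently with probability $p=r^{-6}$. By Lemma~\ref{sample} with $\kappa=X/p$, we can fix $R$ so that every line of $X/p$ has sum $1\pm r^{-4}$ on $R$, and $\sigma_2(X[R]/p)\leq1-\gamma+O(r^{-4})$. In particular $R$ is $2p$-sparse.

By Lemma~\ref{connect} there are disjoint cycles
\[v\to y_1\leftarrow x_1\to y_2\leftarrow x_2\to\dots\to y_r\leftarrow x_r\to v,\]
one for each $v\in R$. A second application gives directed paths $y_j\rightsquigarrow x_{j+1}$ for $j<r$ within each cycle, and a directed path from the vertex $y_r$ of each cycle but the last to the vertex $x_1$ of the next one. Together with the arcs $x_j\to y_j$ these form one directed path $P_0$, disjoint from $R$. The set $R\cup V(P_0)$ is $O(r^{-4})$-sparse. As $r$ is odd, the part of $P_0$ belonging to $v$ can be replaced by
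\[x_1\to y_2\rightsquigarrow x_3\to y_4\rightsquigarrow\dots\rightsquigarrow x_r\to v\to y_1\rightsquigarrow x_2\to y_3\rightsquigarrow\dots\rightsquigarrow x_{r-1}\to y_r.\]
Thus $P_0$ can absorb any subset of $R$ while keeping its ends.

Let $W'=W\setminus(R\cup V(P_0))$. The line sums of $X[W']$ are $1-O(r^{-4})$. Let $X'$ be the result of balancing this matrix. Put $\ell=r^{10}$ and $b=\lfloor|W'|/\ell\rfloor$, and consider partitions $W'=V_0\cup V_1\cup\dots\cup V_\ell$ with $|V_1|=\dots=|V_\ell|=b$. Let $Z$ consist of $V_0\cup V_1\cup V_\ell$ and the ends of $P_0$. Call the partition \emph{good} if $Z$ is $3/\ell$-sparse for $X$ and, for each $1\leq j<\ell$, some doubly stochastic matrix is entrywise at most $(1+r^{-3})\ell X[V_j,V_{j+1}]$.

A random partition is w.v.h.p. good. The first condition follows from Chernoff's inequality and $|V_0|<\ell$. For the second, let each vertex of $W'$ independently become a row with probability $b/|W'|$, a column with the same probability, and otherwise neither. With probability at least $(n+1)^{-2}$ there are exactly $b$ rows and $b$ columns, and then they are distributed as $(V_j,V_{j+1})$. So it suffices to apply Lemma~\ref{sample} with $\kappa=|W'|X'/b$ and to balance.

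Fix a good partition and perfect matchings from $V_j$ to $V_{j+1}$ for $1\leq j<\ell$. They form a \emph{system} of $b$ disjoint paths, which we extend to a Hamilton cycle. The matrix $X[R\cup Z]/p$ has line sums $1+O(r^{-4})$. It differs from $X[R]/p$, padded with zeros, by a matrix of norm $O(r^{-2})$. After balancing, it satisfies the conditions of Lemma~\ref{connect} with $\xi=4r^{-4}$. We can therefore join the paths of the system, the vertices of $V_0$ and the path $P_0$ into one cycle, using paths through $R$. The unused vertices of $R$ are absorbed by $P_0$.

It remains to double count. The weight of a set of arcs is the product of their entries in $X$. By the Egorychev--Falikman theorem, the systems of a good partition have total weight at least $((1+r^{-3})e\ell)^{-b(\ell-1)}$. A system determines its partition, and the number of good partitions is at least
\[\frac{(b\ell)!}{2(b!)^\ell}\geq\frac{\ell^{b\ell}}{2(n+1)^{\ell}}.\]
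Hence all the systems together have weight at least $\exp(-m-O(r^{-3}m))$. Each Hamilton cycle constructed has $u=m-b(\ell-1)=O(r^{-4}m)$ arcs outside its system. So its weight is at least $n^{-2u}$ times that of the system, and it arises from at most $n^u$ systems. The lemma follows, since $r^{-3}m+u\ln n=o(\gamma m)$.
\end{proof}

We now turn to the digraph $G$ of Theorem~\ref{strong}, and fix a cycle $M\in\cH$. We call a vertex $i$ a \emph{position} when we think of it as standing for the arc $(i,M(i))$. The \emph{exchange digraph} $A$ has an arc $i\to j$ whenever $i\neq j$ and $(i,M(j))$ is an arc of $G$. It is $(d-1)$-regular.

\begin{lemma}\label{clean}
The digraph $A$ has a spanning balanced subdigraph $A'$ with at least $(1-\eta)dn$ arcs, in which the tails of the arcs of $F$ are isolated, and which has the following property. For every component $C$ of $A'$ and every $Y\subseteq C$, at least $\delta d\min\{|Y|,|C\setminus Y|\}$ arcs of $A'$ go from $Y$ to $C\setminus Y$.
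\end{lemma}

\begin{proof}
By~\cite{HMSSY} we can remove from $A$ cycles of length at most $6n^{1+\eps/2}/d$, one at a time, until fewer than $dn^{1-\eps/2}$ arcs remain. Consider the family of removed cycles. First discard those passing through a tail of $F$. There are at most $d^2n^{-\eps}$ of them.

Suppose that a component $C$ of the union of the current family violates the required property. The union is balanced, so there is a violating set $Y$ with $|Y|\leq|C|/2$. Discard the at most $\delta d|Y|$ cycles meeting both $Y$ and $C\setminus Y$, and repeat. A vertex lies in $Y$ at most $\log_2n$ times, as the size of its component at least halves each time. So this step discards at most $\delta dn\log_2n\leq d^2n^{-\eps}\log_2n$ cycles.

Let $A'$ be the union of the remaining cycles. It misses $O(dn^{1-\eps/2}\ln n)=o(\eta dn)$ arcs of $A$.
\end{proof}

Until the end of Lemma~\ref{component}, fix a component $C$ of $A'$ with more than one vertex. For $i\in C$ let $s(i)$ be the outdegree of $i$ in $A'$ divided by $d$. Then $\delta\leq s(i)\leq1$. Each position $i\in C$ has an \emph{exit} $i^+$, which represents the vertex $i$ as a tail, and an \emph{entrance} $i^-$, which represents $M(i)$ as a head. We identify an arc $i\to j$ of $C$ with the edge $i^+j^-$ of a bipartite graph $B$. This edge represents the arc $(i,M(j))$ of $G$. Put $s(i^\pm)=s(i)$, and extend $s$ additively to sets.

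\begin{defi}
A \emph{piece} is a subgraph $P$ of $B$ with at least one edge, such that for every partition $V(P)=Y\cup Y'$ at least $\varphi d\min\{s(Y),s(Y')\}$ edges of $P$ join $Y$ to $Y'$. We write $d_P(v)$ for the degree of $v$ in $P$ divided by $d$.
\end{defi}

\begin{lemma}\label{pieces}
There is a family $\cP$ of edge-disjoint pieces with the following properties. Edges and arcs lying in no member of $\cP$ are called \emph{loose}.
\begin{itemize}
\item[(a)] Some vertex-disjoint members of $\cP$ cover all but at most $2\eta d|C|$ edges of $B$.
\item[(b)] If $P\in\cP$ and $v\in V(P)$, then $d_P(v)\geq\varphi s(v)$. In particular, both sides of $P$ have at least $\varphi\delta d$ vertices.
\item[(c)] For the inner product $\langle f,g\rangle=\sum_{i\in C}s(i)f(i)g(i)$, the operator
\[(Lf)(i)=\frac1{ds(i)}\sum_{i\to j\text{ loose}}f(j)\]
has norm at most $3\sqrt\eta$.
\end{itemize}
\end{lemma}

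\begin{proof}
Take any subgraph of $B$, with vertex set $Y$, and split it repeatedly along cuts that violate the definition of a piece. Charge the deleted edges to the side of smaller $s$-weight. A vertex $v$ is charged at most $\varphi ds(v)$ at a time, and at most $\log_2(2n/\delta)\leq2\log_2n$ times. We end with vertex-disjoint pieces and single vertices, having deleted at most $\eta ds(Y)$ edges. Apply this to $B$, and extend the resulting pieces to a maximal edge-disjoint family $\cP$. This gives (a).

Separating one vertex $v$ from a piece $P$ shows that $d_P(v)\geq\varphi\delta$. So the neighbors of $v$ have $s$-weight at least $\varphi\delta^2d\geq1\geq s(v)$, and the same cut now gives (b).

By maximality and the first paragraph, every set $Y$ spans at most $\eta ds(Y)$ loose edges. Hence $V(B)$ can be ordered so that each $v$ has at most $2\eta ds(v)$ loose edges to later vertices. Split the sum $\langle f,Lg\rangle=\frac1d\sum_{i\to j\text{ loose}}f(i)g(j)$ according to whether $i^+$ or $j^-$ comes first. By the Cauchy--Schwarz inequality each part is at most $\sqrt{2\eta}\,\|f\|\|g\|$, which gives (c).
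\end{proof}

A \emph{route} from a piece $P$ to a piece $P'$ is a sequence $Q=(P;i_1,\dots,i_\ell;P')$ with $\ell\geq1$, $i_1^-\in V(P)$, $i_\ell^+\in V(P')$, and all arcs $i_j\to i_{j+1}$ loose. We write $|Q|=\ell$ and call $i_1,\dots,i_\ell$ its \emph{entries}. Its \emph{weight} is
\[q(Q)=\frac{d_P(i_1^-)\,d_{P'}(i_\ell^+)}{d^{\,\ell-1}s(i_1)\cdots s(i_\ell)}.\]

Routes are the stretches of a stationary random walk on $C$ between two consecutive arcs that are not loose. To be precise, a \emph{forward walk} from $i$ follows uniformly random outgoing arcs until it chooses an arc of some piece, and then \emph{stops in} that piece. It stops almost surely, by Lemma~\ref{pieces}(c). A \emph{backward walk} is defined in the same way with incoming arcs. The formula for $q$ gives the following facts.
\begin{itemize}
\item The routes starting with $(P;i)$ have total weight $d_P(i^-)$ and continue as a forward walk. The symmetric statement holds for routes ending with $(i;P')$.
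\item The routes with a marked entry equal to $i$ have total weight $s(i)$, and those with a marked occurrence of a given loose arc have total weight $1/d$. In both cases the parts before and after the mark are independent backward and forward walks.
\end{itemize}

Since $\eta=n^{-\Omega(1)}$, we can fix a constant $k=k(\eps)$ such that
\begin{equation}\label{kdef}
(k+1)\,n\,(45\sqrt\eta\ln^2n)^k\leq n^{-10}.
\end{equation}
Call $Q$ \emph{short} if $|Q|\leq k$, and \emph{long} otherwise. Counting occurrences of $k$ consecutive loose arcs gives
\begin{equation}\label{long}
\sum_{Q\text{ long}}|Q|q(Q)\leq(k+1)\sum_{Q\text{ long}}(|Q|-k)q(Q)=(k+1)\langle1,L^k1\rangle\leq n^{-10}.
\end{equation}

For $\cX\subseteq\cP$, let $w(\cX)$ be the total weight of the routes from $\cX$ to $\cP\setminus\cX$. The routes in the opposite direction have the same total weight, because the routes starting in a piece $P$ and those ending in $P$ both have weight $e(P)/d$. Routes of these two kinds are said to \emph{cross} $\cX$. Let $\alpha(i)$ and $\beta(i)$ be the probabilities that the backward walk and the forward walk from $i$ stop in $\cX$, and put
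\[\mu(\cX)=\sum_{i\in C}(\alpha(i)+\beta(i)).\]
Then $\mu$ is additive and $\mu(\cP)=2|C|$. Call $\cX$ \emph{small} if $\cX\neq\emptyset$ and $\mu(\cX)\leq|C|$. Every partition of $\cP$ into two nonempty parts has a small part.

\begin{lemma}\label{cuts}
If $\cX$ is small, then $w(\cX)=\Omega(\delta\mu(\cX))$ and $\delta\mu(\cX)\geq r^{49}|\cX|$.
\end{lemma}

\begin{proof}
Write $w=w(\cX)$ and $\mu=\mu(\cX)$. By Lemma~\ref{pieces}(b), every piece $P$ satisfies $\mu(\{P\})\geq\sum_id_P(i^-)/s(i)\geq\varphi^2\delta d$. With~\eqref{thick} this gives the second statement.

Let $Y=\{i:\alpha(i)+\beta(i)>1\}$ and
\[\Delta=\sum_is(i)\big(|\alpha(i)-1_Y(i)|+|\beta(i)-1_Y(i)|\big).\]
For $\alpha,\beta\in[0,1]$ we have $\min\{\alpha+\beta,2-\alpha-\beta\}\leq2\alpha(1-\beta)+2\beta(1-\alpha)$. Hence $\Delta$ is at most twice the sum of $|Q|q(Q)$ over the crossing routes. By~\eqref{long}, $\Delta=O(w+n^{-10})$.

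We count the arcs $i\to j$ with $i\in Y$ and $j\notin Y$, each with weight $1/d$. Those in pieces of $\cX$ have weight at most $\sum_{j\notin Y}s(j)\alpha(j)$. Those in other pieces have weight at most $\sum_{i\in Y}s(i)(1-\beta(i))$. These two sums add up to at most $\Delta$. For a loose arc we use
\[1\leq\alpha(i)(1-\beta(j))+(1-\alpha(i))+\beta(j).\]
The first term counts occurrences of the arc in crossing routes, so it contributes at most $kw+n^{-10}$ in total. The other two contribute at most $\Delta$. Lemma~\ref{clean} now gives $\delta\min\{|Y|,|C\setminus Y|\}=O(w+n^{-10})$.

Finally, $\big|\mu-2|Y|\big|\leq\Delta/\delta$ and $\mu\leq|C|$. So both $|Y|$ and $|C\setminus Y|$ are at least $(\mu-\Delta/\delta)/2$. Thus $\delta\mu=O(w+n^{-10})$, and the first statement follows because $\delta\mu\geq1$.
\end{proof}

We will choose routes at random and discard a few of them. The loss is controlled by a weighted form of an inequality of Erd\H os and Tetali~\cite{ET}. For a function $g$ and a set $O$ we write $g(O)=\sum_{x\in O}g(x)$.

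\begin{lemma}\label{delete}
Let $R$ be a random subset of a finite set, with elements chosen independently. Let $\cO$ be a family of subsets of size at most $k$, let $g$ take values in $[0,b]$, and put $\nu=\sum_{O\in\cO}\Pr(O\subseteq R)g(O)$. The probability that $R$ contains disjoint members of $\cO$ with total $g$-value at least $z$ is at most $\exp((2\nu-z)/(kb))$.
\end{lemma}

\begin{proof}
Put $x_O=e^{g(O)/(kb)}-1\leq2g(O)/(kb)$. Let $Z$ be the sum of $\prod_{O\in\cO'}x_O$ over all families $\cO'$ of disjoint members of $\cO$ contained in $R$. By independence, $\E Z\leq e^{2\nu/(kb)}$. On the event in question, summing over the subfamilies of a witnessing family shows that $Z\geq e^{z/(kb)}$. Apply Markov's inequality.
\end{proof}

We draw routes in two independent rounds. In the first round, each route $Q$ independently becomes a \emph{candidate} with probability $\rho q(Q)$. In the second round, each route $Q$ independently becomes \emph{red} with probability $\tau q(Q)$, \emph{blue} with probability $10\tau q(Q)$, and otherwise stays uncolored. Let $U_C$ be the set of positions occurring in a candidate or in a colored route.

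\begin{lemma}\label{component}
Let $M_0$ be any Hamilton cycle of $G$ with $M_0(i)=M(i)$ for all $i\in C$. Let $h_C$ be the number of Hamilton cycles of $G$ that agree with $M_0$ outside $U_C$. Then
\[\E\ln h_C\geq(1-\gamma)\rho\big(\ln(\rho d)-1-2\gamma\big)\sum_{P\in\cP}\frac{e(P)}d-2\rho\sum_{P\in\cP}\sum_{v\in V(P)}d_P(v)\ln\frac1{d_P(v)}.\]
\end{lemma}

\begin{proof}
To \emph{apply} a route $(P;i_1,\dots,i_\ell;P')$ means the following. We \emph{cut} its positions, that is, delete the arcs $(i_j,M(i_j))$. We add the arcs $(i_j,M(i_{j+1}))$ represented by its loose arcs. Finally, we \emph{assign} $i_1^-$ to $P$ and $i_\ell^+$ to $P'$. We will apply some of the routes drawn to $M_0$, and then match the assigned exits to the assigned entrances inside each piece.

For $P\in\cP$ define a matrix $\kappa_P$, with the exits of $P$ as rows and its entrances as columns, by
\[\kappa_P(u,v)=\frac1{\rho d\,d_P(u)d_P(v)}\quad\text{for }uv\in E(P),\]
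and by zero elsewhere. By Lemma~\ref{pieces}(b) and~\eqref{thick}, $\kappa_P\leq r^{-45}$.

Order $C$ cyclically along $M_0$ and put $\lambda=\rho^{-1}\ln^2n$. Since $s(C)\geq\delta^2d$, we can divide $C$ into intervals of $s$-weight between $\lambda$ and $3\lambda$, which we call \emph{cells}. Two positions are \emph{near} if their cells are at distance at most two in the cyclic order of the cells. The positions near a given one have $s$-weight at most $15\lambda$, so there are at most $15\lambda/\delta$ of them.

For a function $g$ on routes, put $q(g)=\sum_Qq(Q)g(Q)$. The following functions are called \emph{tests}.
\begin{itemize}
\item[(T1)] For each small $\cX$, the indicator of the routes from $\cX$ to $\cP\setminus\cX$, and that of the routes in the opposite direction. Here $\rho q(g)=\rho w(\cX)=\Omega(r^{45}|\cX|)$.
\item[(T2)] For each piece $P$ and each exit $u$ of $P$, the function equal to $\kappa_P(u,i^-)$ on routes starting with $(P;i)$, and to zero on routes starting in other pieces. For each entrance of $P$ we take the symmetric function. Here $\rho q(g)=1$ and $g\leq r^{-45}$.
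\item[(T3)] For each piece $P$, the indicator of the routes starting in $P$. Here $\rho q(g)=\rho e(P)/d\geq r^{45}$.
\item[(T4)] For each cell, the number of entries of the route lying in this cell. Here $\rho q(g)\geq\ln^2n$.
\end{itemize}
There are polynomially many tests of the last three types. Since $|\cP|\leq n^2$, a failure probability of $\exp(-r|\cX|)$ is enough for a union bound over all small $\cX$.

\begin{claim}\label{kernel}
Let $\Lambda$ be a symmetric nonnegative matrix on $C$ with line sums at most $r^5/\delta$. For a route $Q$ with entries $i_1,\dots,i_\ell$, put $\Lambda(Q)=\sum_{j<j'}\Lambda(i_j,i_{j'})$. Then every test $g$ satisfies
\[\sum_{Q\text{ short}}q(Q)g(Q)\Lambda(Q)=O(r^{-45})\,q(g).\]
\end{claim}

\begin{proof}
Suppose that fewer than $k$ consecutive entries of a route have been exposed, and we expose one more step, forwards or backwards, from an entry $i$. Each position is reached with probability at most $1/(ds(i))$. So the expected increase of $\Lambda(Q)$ is at most $kr^5/(\delta ds(i))$, which is at most $kr^{-45}$. This settles (T2), (T3) and (T4), by exposing the route from its start, from its end, or from a marked entry in the cell.

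For (T1), expose forwards all routes starting in $\cX$. Their visits to $i$ have total weight $s(i)\alpha(i)$. Hence the sum is at most
\[\sum_is(i)\alpha(i)\frac{kr^5}{\delta ds(i)}\leq kr^{-45}\delta\mu(\cX)=O(r^{-45})\,w(\cX),\]
by~\eqref{thick} and Lemma~\ref{cuts}. The routes ending in $\cX$ are exposed backwards.
\end{proof}

\emph{The first round.} An \emph{obstacle} is a set of short routes of one of the following two kinds:
\begin{itemize}
\item two routes with a common position;
\item distinct routes $Q_1,\dots,Q_t$, where $1\leq t\leq k$, such that each $Q_j$ has entries $a_j,b_j$ at two different places, and $b_j$ is near $a_{j+1}$ for all $j$ modulo $t$.
\end{itemize}
In particular, a short route that repeats a position is an obstacle by itself.

For a short route $Q$, we bound the sum of $\prod_{Q'\in O\setminus\{Q\}}\rho q(Q')$ over all obstacles $O$ containing $Q$. Obstacles of the first kind contribute at most $k\rho$. For the second kind, let $\Lambda(i,i')$ be the sum of $\prod_j\rho q(Q_j)$ over all sequences $Q_1,\dots,Q_t$ of short routes with marked entries $a_j,b_j$, such that $0\leq t<k$, $i$ is near $a_1$, $b_j$ is near $a_{j+1}$ for $j<t$, and $b_t$ is near $i'$. For $t=0$ the condition is that $i$ is near $i'$. Obstacles of the second kind contribute at most $2\Lambda(Q)$. The matrix $\Lambda$ is symmetric, and its line sums are at most
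\[\sum_{t<k}(15\lambda\rho k)^t\cdot15\lambda/\delta\leq r^5/\delta.\]
By Claim~\ref{kernel}, for every test $g$ the parameter $\nu$ of Lemma~\ref{delete} is therefore $O(\rho)\cdot\rho q(g)$.

Take a maximal family of disjoint obstacles consisting of candidates. Let $\cQ$ be the set of short candidates that lie in none of them. Then $\cQ$ contains no obstacle. With probability $1-O(n^{-10})$, all of the following hold.
\begin{itemize}
\item[(i)] We have $g(\cQ)=(1\pm2r^{-3})\rho q(g)$ for the tests (T1)--(T3), and $g(\cQ)>0$ for the tests (T4).
\item[(ii)] There are no $k$ distinct candidates containing loose arcs $a_j\to b_j$, one in each, such that $b_j$ is near $a_{j+1}$ for all $j<k$.
\item[(iii)] For every small $\cX$, the short crossing routes that share a position with a member of $\cQ$ have total weight $O(\rho w(\cX))$.
\item[(iv)] For every piece $P$, the submatrix of $\kappa_P$ on the exits and entrances that $\cQ$ assigns to $P$ has $\sigma_2\leq1-2\gamma+O(r^{-4})$.
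\end{itemize}

Indeed, (i) follows from~\eqref{long}, Chernoff's inequality and Lemma~\ref{delete}. We take $z=r^{-3}\rho q(g)$ for (T1)--(T3), and $z=\rho q(g)/4$ for (T4).

For (ii), the operator $(Nf)(i)=\sum_{j\text{ near }i}\rho s(j)f(j)$ is self-adjoint and has norm at most $15\ln^2n$. The expected number of such sequences is at most $\rho\langle1,L(NL)^{k-1}1\rangle$, which is at most $n^{-10}$ by~\eqref{kdef}.

For (iii), let $y(i)\leq1$ be the weight of the short crossing routes containing $i$, so that $\sum_iy(i)\leq2kw(\cX)$. The sum of $y$ over all entries of short candidates has mean at most $2k\rho w(\cX)$. Each candidate contributes at most $k$, so Chernoff's inequality applies.

For (iv), use Lemma~\ref{sample} with one trial for each route, and with $a$ and $b$ equal to $\rho d_P$. The matrix $K$ is then the normalized matrix of $P$. Since $d_P\leq s$, Cheeger's inequality gives $\sigma_2(K)\leq1-\varphi^2/2=1-2\gamma$.

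Assume (i)--(iv), and apply all routes of $\cQ$ to $M_0$. Cutting divides $M_0$ into \emph{segments}. Each segment runs from an entrance $i^-$ to the exit $j^+$ of the next cut position $j\neq i$. By (T4) every cell contains a cut position, so $i$ and $j$ lie in the same cell or in consecutive cells.

\begin{claim}\label{strands}
The segments and the added loose arcs form disjoint paths, each containing at most $k$ segments.
\end{claim}

\begin{proof}
Otherwise, by following a path or by going round a cycle, we meet $k$ successive loose arcs $a_j\to b_j$, not necessarily distinct. Here $b_j$ and $a_{j+1}$ are different positions in the same cell or in consecutive cells. By (ii), the arcs with some indices $j<j'$ belong to the same route $Q$. Choose $j'-j$ minimal, so that the arcs between them belong to distinct routes other than $Q$.

If $b_j$ and $a_{j'}$ are entries at different places of $Q$, then $Q$ and these routes form an obstacle. If not, then $b_j=a_{j'}$. In this case $j'>j+1$ and $b_{j'-1}$ is near $a_{j+1}$, so the routes in between form an obstacle. Both cases contradict the choice of $\cQ$.
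\end{proof}

We call these paths \emph{strands}. They cover $V(G)$, and both ends of each strand are assigned to pieces. The uncut positions of $C$ on one strand have $s$-weight at most $6k\lambda\leq r^{9/2}$. A route \emph{meets} a strand if it contains one of these positions. So the routes meeting a given strand have total weight at most $r^{9/2}$.

\emph{The second round.} We now make the strands connect all the pieces, and give each piece equally many exits and entrances. Call a route \emph{clean} if it is short and its entries are uncut and lie on different strands.

Fix a small $\cX$ and write $w=w(\cX)$. The crossing routes that are not clean have weight $o(w)$. This follows from~\eqref{long}, from (iii), and from Claim~\ref{kernel} applied to the indicator of lying on the same strand.

Take a maximal family of disjoint pairs of colored clean routes that meet a common strand, and discard these routes. The other colored clean routes are said to \emph{survive}. Each strand is met by at most one survivor. For a given clean route, the expected number of other colored routes sharing a strand with it is at most $11k\tau r^{9/2}=o(1)$. By Chernoff's inequality and Lemma~\ref{delete}, the following holds with probability $1-\exp(-\Omega(\tau w))$.
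\begin{itemize}
\item[(v)] In each direction, $\cX$ is crossed by between $\tau w/2$ and $2\tau w$ red survivors, and by at least $5\tau w$ blue survivors.
\end{itemize}
Call a path \emph{mixed} if exactly one of its ends is assigned to a piece of $\cX$. With the same bound on the probability we also have:
\begin{itemize}
\item[(vi)] Some mixed strand is met by no survivor, or some red survivor crosses $\cX$ and meets no mixed strand.
\end{itemize}
Indeed, suppose first that there are at least $\tau w$ mixed strands, and fix $\lceil\tau w\rceil$ of them. The expected number of colored routes meeting these strands is $o(\tau w)$. By Chernoff's inequality there are fewer than $\tau w/k$ such routes, and the first alternative holds. If there are fewer than $\tau w$ mixed strands, then in the same way fewer than $\tau w/2$ colored routes meet a mixed strand. The second alternative then follows from (v).

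Since $\tau w=\Omega(r^{43}|\cX|)$, w.v.h.p. (v) and (vi) hold for all small $\cX$. Regard routes as arcs of a multidigraph on $\cP$. By (i) and (v), the members of $\cQ$ and the red survivors have net flow at most $4r^{-3}\rho w+2\tau w\leq3\tau w$ across $\cX$. The blue survivors have capacity at least $5\tau w$ in each direction. By the integral max-flow min-cut theorem, we can choose a set of blue survivors that, together with $\cQ$ and the red survivors, forms a balanced multidigraph.

Apply the red survivors and the chosen blue ones. A survivor with $\ell$ entries meets $\ell$ different strands, which no other survivor meets, and turns them into $\ell+1$ paths. So no cycle is created. We call the resulting paths, including the unchanged strands, \emph{final paths}. Each piece $P$ now has the same number $m_P$ of assigned exits and of assigned entrances, and $m_P\geq(1-2r^{-3})\rho e(P)/d$ by (T3).

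For every small $\cX$, some final path is mixed. In the first case of (vi) this is clear. In the second case, each strand met by the red route has both ends on one side of the partition $(\cX,\cP\setminus\cX)$. List the side on which the route starts, the sides of these strands in order, and the side on which it ends. Every two consecutive members of the list are the sides of the two ends of a final path. The first and last members differ, so one of these paths is mixed. Hence the final paths, viewed as edges between pieces, form a connected graph on $\cP$.

\emph{Reassembling the cycle.} Let $X_P$ be the submatrix of $\kappa_P$ on all exits and entrances assigned to $P$. By Chernoff's inequality, w.v.h.p. the colored routes contribute at most $20\tau/\rho=20r^{-2}$ to every test (T2). So $X_P$ has line sums $1+O(r^{-2})$, and it differs from the matrix in (iv), padded with zeros, by a matrix of norm $O(r^{-1})$. Balancing multiplies its entries by $1+O(r^{-3/2})$. The resulting matrix $\widehat X_P$ satisfies the conditions of Lemma~\ref{vdw}, under any identification of its rows with its columns.

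Choose a perfect matching in the support of each $\widehat X_P$. With the final paths, these matchings form a cycle factor of $G$. Now process the pieces one at a time. Removing the matching of $P$ leaves some cycles and $m_P$ paths, each from an entrance assigned to $P$ to an exit assigned to $P$. Use these paths to identify the rows of $\widehat X_P$ with its columns. Each permutation of positive weight in Lemma~\ref{vdw} is then a matching of $P$ that closes all $m_P$ paths into one cycle. Choose any such matching.

This step never separates two vertices that were on a common cycle. After it, all final paths with an end assigned to $P$ lie on one cycle. By connectivity, the process ends with a Hamilton cycle, which agrees with $M_0$ outside $U_C$. Different choices give different cycles.

A perfect matching has weight at most $(1+\gamma)^{m_P}(\rho d)^{-m_P}\prod_vd_P(v)^{-1}$ in $\widehat X_P$, where $v$ runs over the exits and entrances assigned to $P$. Hence Lemma~\ref{vdw} gives
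\[\ln h_C\geq\sum_{P\in\cP}\Big(m_P\big(\ln(\rho d)-1-2\gamma\big)-\sum_{v\text{ assigned to }P}\ln\frac1{d_P(v)}\Big).\]
This holds with probability $1-O(n^{-10})$, and $h_C\geq1$ always. The expected number of routes drawn in the two rounds that would assign $v$ to $P$ is $(\rho+11\tau)d_P(v)\leq2\rho d_P(v)$. Taking expectations completes the proof.
\end{proof}

For $M\in\cH$ and $S\subseteq V(G)$, let $f(M,S)$ be the natural logarithm of the number of members of $\cH$ that agree with $M$ outside $S$.

\begin{lemma}\label{resample}
Let $M$ be uniformly distributed on $\cH$. Independently of $M$, let $S$ contain each vertex independently with probability $\rho$. Then
\[\E f(M,S)\geq\rho n\big(\ln(\rho d)-1-r^{-1/6}\big).\]
\end{lemma}

\begin{proof}
Condition on $M$, and draw the routes independently in all components of $A'$ with more than one vertex. Starting from $M$, process these components one at a time. For a component $C$, replace the current cycle $M_0$ by a uniformly random one of the $h_C$ cycles of Lemma~\ref{component}. The routes of $C$ are independent of $M_0$, so that lemma applies. Let $M'$ be the final cycle. The tails of $F$ are never touched, so $M'\in\cH$.

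The events that a position $i$ is the only entry of some candidate are independent, and each has probability at most $\rho$. Using additional independent randomness, we can therefore generate $S$ so that it contains all such positions and has the required distribution given $M$. Let $T$ be the set of vertices outside $S$ at which $M$ and $M'$ differ. Every vertex of $T$ lies in a colored route or on a loose arc of a candidate. There are at most $2\eta dn$ loose arcs, so
\begin{equation}\label{T}
\E|T|\leq11\tau n+4\eta\rho n=O(\eta\rho n).
\end{equation}

By Lemmas~\ref{clean} and~\ref{pieces}(a), some vertex-disjoint pieces cover at least $(1-3\eta)dn$ edges. For an exit or entrance $v$, let $x(v)$ be the value of $d_P(v)$ in the one of these pieces containing $v$, or zero if there is none. Then $\sum_v(1-x(v))\leq6\eta n$. Since $x\ln(1/x)\leq1-x$ and every nonzero $d_P(v)$ is at least $1/d$, we have
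\[\sum_Pd_P(v)\ln\frac1{d_P(v)}\leq2(1-x(v))\ln n.\]
The cycle $M'$ determines the choice made in each component. Conditioning also on all the routes drawn, we get from Lemma~\ref{component} that
\begin{equation}\label{HM}
H(M'\mid M,S)\geq\E\sum_C\ln h_C\geq\rho n\big(\ln(\rho d)-1-O(\eta\ln n)\big).
\end{equation}

It remains to remove the effect of $T$. We use twice that $\sum_{T'\subseteq V(G)}n^{-|T'|}\leq e$. First, for fixed $M$ and $S$, the numbers $e^{-f(M,S\cup T)}n^{-|T|}$ add up to at most $e$ over all possible $M'$. By Jensen's inequality,
\[H(M'\mid M,S)\leq\E f(M,S\cup T)+\E|T|\ln n+1.\]
Second, fix $S$ and a set $T'$. A class of cycles that agree outside $S\cup T'$ splits into at most $n^{|T'|}$ classes of cycles that agree outside $S$. As $M$ is uniform, the mean of $e^{f(M,S\cup T')-f(M,S)}$ is at most $n^{|T'|}$. Therefore
\[\E\big(f(M,S\cup T)-f(M,S)-2|T|\ln n\big)\leq\ln\E\sum_{T'}e^{f(M,S\cup T')-f(M,S)}n^{-2|T'|}\leq1.\]
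Thus $\E f(M,S)\geq H(M'\mid M,S)-3\E|T|\ln n-2$. The lemma follows from~\eqref{T} and~\eqref{HM}, since $\eta\ln n=o(r^{-1/6})$.
\end{proof}

We can now prove the main statement. Revealing a permutation in random order is the device from Radhakrishnan's proof~\cite{Rad} of Br\'egman's upper bound. Here it yields a lower bound.

\begin{proof}[Proof of Theorem~\ref{strong}]
Let $M$ be uniformly distributed on $\cH$. Independently of $M$, give the vertices independent uniform labels $t_u\in[0,1]$. For a vertex $v$ and $t\in[0,1]$, let $\cF_{v,t}$ consist of the labels and the successors of all vertices $u\neq v$ with $t_u>t$. Let $N_{v,t}$ be the set of outneighbors of $v$ that are not among these successors. Let $p_{v,t}$ be the law of $M(v)$ given $\cF_{v,t}$. It is supported on $N_{v,t}$.

The set $N_{v,t}$ contains $M(v)$, and it contains any other outneighbor $y$ of $v$ exactly when the predecessor of $y$ has label at most $t$. So $|N_{v,t}|$ is distributed as $1+\mathrm{Bin}(d-1,t)$. In particular $\E|N_{v,t}|^{-1}\leq1/(dt)$, and Jensen's inequality gives
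\begin{equation}\label{avail}
\ln(dt)\leq\E\ln|N_{v,t}|\leq\ln(1+dt).
\end{equation}

Put $g(t)=\frac1n\sum_v\E H(p_{v,t})$. Reveal the successors in decreasing order of labels. The chain rule, with $S=\{v:t_v\leq\rho\}$, gives
\begin{equation}\label{chain}
\ln|\cH|=n\int_0^1g(t)\,\mathrm dt\qquad\text{and}\qquad\E f(M,S)=n\int_0^\rho g(t)\,\mathrm dt.
\end{equation}
We compare $p_{v,t}$ with the uniform distribution on $N_{v,t}$. Let $D(t)$ be the relative entropy $\ln|N_{v,t}|-H(p_{v,t})$ and let $V(t)$ be the total variation distance, both taken in expectation and averaged over $v$.

We have $\int_0^\rho\ln(1+dt)\,\mathrm dt=\rho(\ln(\rho d)-1)+O(\ln n/d)$. So~\eqref{avail}, \eqref{chain} and Lemma~\ref{resample} imply that $\int_0^\rho D(t)\,\mathrm dt\leq2\rho r^{-1/6}$. As $D\geq0$, there is $t_0\in[\rho/2,\rho]$ with $D(t_0)\leq4r^{-1/6}$. By Pinsker's and Jensen's inequalities, $V(t_0)\leq2r^{-1/12}$.

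Now let $t\geq\rho$, and put $Z_v=\{y\in N_{v,t}:p_{v,t}(y)>1/|N_{v,t}|\}$. The total variation distance at time $t$ equals $p_{v,t}(Z_v)-|Z_v|/|N_{v,t}|$. The set $Z_v$ is determined by $\cF_{v,t}$, which is part of $\cF_{v,t_0}$. Hence
\[\E\,p_{v,t}(Z_v)=\Pr(M(v)\in Z_v)=\E\,p_{v,t_0}(Z_v).\]
Given $M$ and $\cF_{v,t}$, each member of $N_{v,t}$ other than $M(v)$ lies in $N_{v,t_0}$ independently with probability $t_0/t$. Also, w.v.h.p. $|N_{v,t}|\geq dt/2$. By Chernoff's inequality, w.v.h.p.
\[\frac{|Z_v\cap N_{v,t_0}|}{|N_{v,t_0}|}\leq\frac{|Z_v|}{|N_{v,t}|}+(\rho d)^{-1/3}.\]
Combining the last two displays, we obtain
\[V(t)\leq V(t_0)+2(\rho d)^{-1/3}\leq3r^{-1/12}\qquad\text{for all }t\in[\rho,1].\]
For $t=1$ this gives the second statement of the theorem.

Let $p$ be a distribution on a set of size $m\leq d$, at total variation distance $x$ from the uniform one. Summing over the $y$ with $p(y)>1/m$, we have
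\[\ln m-H(p)\leq\sum_y\Big(p(y)-\frac1m\Big)\ln(mp(y))+\frac1m\sum_y\ln(mp(y))\leq x(\ln d+1).\]
Hence $D(t)=O(r^{-1/12}\ln n)$ for all $t\in[\rho,1]$. By~\eqref{avail} and~\eqref{chain},
\[\ln|\cH|\geq n\int_\rho^1\big(\ln(dt)-D(t)\big)\,\mathrm dt\geq n\big(\ln d-1-O(r^{-1/12}\ln n)\big).\]
Since $r^{-1/12}\ln n=o(n^{-\eps/1000})$, the proof is complete.
\end{proof}

\section{Concluding remarks}\label{concl}

We have shown that for $d\geq n^{2/3+\eps}$ all Hamiltonian $d$-regular graphs and digraphs have the same number of Hamilton cycles, up to a factor $(1+o(1))^n$. The exponent $2/3$ comes from two competing requirements. Lemma~\ref{clean} needs $\delta n$ to be much smaller than $d$, and sampling from the pieces needs $\delta^2d$ to be large.

Theorem~\ref{main} does not extend to degrees of order $\sqrt n$. To see this, let $t=d-2$ and $m=3(d+1)$. For $i\in\mathbb Z_m$ take a complete bipartite graph with sides $A_i,B_i$ of size $t$. Add perfect matchings from $B_i$ to $A_{i+1}$ and from $B_i$ to $A_{i+2}$, chosen so that together they form a Hamilton cycle. A $2$-factor uses equally many matching edges at $A_i$ and at $B_i$. Hence, among the $3t$ matching edges passing over the gap between $i$ and $i+1$, it uses a number that does not depend on $i$. So only one $2$-factor contains all $3t$ edges over a fixed gap.

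Replace each such edge $uv$ by a copy of $K_{d+1}$ with one edge $xy$ removed, joined to the rest by $ux$ and $yv$. The resulting graph is $d$-regular and Hamiltonian, and has $n=9t(d+1)$ vertices. It has only $((d-1)!)^{3t}\leq d^{n/3}$ Hamilton cycles.

Thus the smallest exponent for which Theorem~\ref{main} holds lies between $1/2$ and $2/3$. Determining it remains open.

\end{document}
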